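\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{exam}[lema]{Example}
\newtheorem{problem}[lema]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Zero-Cycles of Laurent Polynomials]{Vanishing Abelian Integrals on Zero-Cycles of Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the tangential center problem on zero-cycles for every Laurent polynomial $f$, every cycle and every rational integrand. The answer was known for polynomials, where it depends only on the decompositions of $f$. We show that a second pole creates just two further sources of solutions. One is a dihedral symmetry. The other is an exceptional composition factor, which belongs to one explicit family or has degree $10$, $16$, $20$ or $24$.

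As an application we solve the Laurent polynomial moment problem. For real trigonometric polynomials no exceptional solution exists in any degree. This was conjectured by \'Alvarez, Bravo and Christopher, who checked it up to degree $15$.
\end{abstract}

\subjclass[2020]{34C07, 34C08, 20B15, 30E05}
\keywords{Abelian integral, tangential center, moment problem, Laurent polynomial, monodromy group}

\maketitle

\section{Introduction}

The Abelian integrals of dimension zero of Gavrilov and Movasati \cite{GM} are weighted sums of the values of a function over a moving fiber. We ask when they vanish identically, the fiber being that of a Laurent polynomial.

\begin{defi}
Let $z_i(t)$ be the branches of the inverse of a rational function $f$. A \emph{cycle} of $f$ is a formal sum $C(t)=\sum n_iz_i(t)$ with integer coefficients adding up to zero. For $g\in\C(z)$ put
\[
\int_{C(t)}g=\sum n_i\,g(z_i(t)).
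\]
A Laurent polynomial is \emph{proper} if both $0$ and $\infty$ are poles.
\end{defi}

\begin{problem}[Tangential center problem]\label{pr:1}
Given a proper Laurent polynomial $f$ and a cycle $C$, find all $g\in\C(z)$ with $\int_{C(t)}g\equiv0$.
\end{problem}

\begin{problem}[Moment problem]\label{pr:2}
Given a proper Laurent polynomial $f$, find all Laurent polynomials $g$ with $\oint_{|z|=1}f^j\,dg=0$ for all $j\geq0$.
\end{problem}

For polynomials $f$ and $g$, \'Alvarez, Bravo and Marde\v si\'c \cite[Theorem 2.2]{ABM} solved the first problem as long as no balanced cycle is met. Gavrilov and Pakovich \cite{GP} then treated all cycles; see also \cite{ABM2}. These works rest on a theorem of Pakovich and Muzychuk \cite{PM}: the rational invariant subspaces of the monodromy group of a polynomial are determined by its decompositions.

The Laurent case is posed as an open problem at the end of \cite{ABM}. There the theorem of \cite{PM} fails, as an example of degree $10$ by Pakovich, Pech and Zvonkin shows \cite{PPZ}. Problem~\ref{pr:2} was solved by Pakovich \cite{P} when the monodromy group is doubly transitive. \'Alvarez, Bravo and Christopher \cite{ABC} examined it by computer up to degree $30$. They found exceptional groups in degrees $9$, $10$, $16$, $18$, $20$, $24$, $25$, $27$ and $30$, and conjectured that real trigonometric polynomials are never exceptional.

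Section~\ref{sec:main} states our solution of both problems, in all degrees. Sections~\ref{sec:sys} and~\ref{sec:prim} contain the preparations. The exceptional Laurent polynomials are analysed in Sections~\ref{sec:mixed} and~\ref{sec:pure}. Problem~\ref{pr:1} is solved in Section~\ref{sec:tang}, where examples are given, and Problem~\ref{pr:2} in Section~\ref{sec:moment}.

We use M\"uller's list of the primitive groups containing an element with two cycles \cite{M}, and through it the classification of finite simple groups. Our work lies in passing to imprimitive groups. We do so by studying the kernel of the action on blocks, a device also used in recent work on reducibility \cite{BKN,K}. Translating linear relations between roots into representation theory is classical \cite{Gi}.

\section{Main Results}\label{sec:main}

Let $f$ be a proper Laurent polynomial, $\Omega$ a regular fiber near infinity, and $G_f$ the monodromy group. Cycles are vectors of $\Q^\Omega$, and a rational function $g$ gives the vector $(g(z_i(t)))_i$. A matrix $E$ commuting with $G_f$ also acts on functions, by
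\[
(Eg)(z_i(t))=\sum_jE_{ij}\,g(z_j(t)).
\]
The function $Eg$ is rational, and it is a Laurent polynomial if $g$ is.

\begin{defi}
Let $f=f_0\circ h$ be a decomposition, possibly trivial, with $h$ taken up to a M\"obius transformation on the left. Let $V_h\subset\Q^\Omega$ consist of the vectors constant on the fibers of $h$. Let $U_h$ be the orthogonal complement in $V_h$ of the sum of all $V_{h'}\subsetneq V_h$. We write $C_h$ and $g_h$ for the orthogonal projections of $C$ and $g$ to $U_h$. Put $U(f)=U_{\id}$, so that $U_h\cong U(f_0)$.

We call $f$ \emph{exceptional} if $U(f)$ is reducible over $\Q$. We call it \emph{symmetric} if $f(c/z)=f(z)$ for some $c$. Its \emph{depth} is the largest $d$ such that $f=L(z^d)$. It is \emph{dihedral} if it is symmetric and $d\geq2$.
\end{defi}

For a polynomial $A$, the space $U(A)$ is irreducible over $\Q$ \cite{PM}. Our first result is the counterpart for two poles.

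\begin{theo}\label{theo:1}
If $f$ is exceptional, then $f=A\circ\varphi$, where $A$ is a polynomial and $\varphi$ is an exceptional Laurent polynomial of one of the following kinds.
\begin{enumerate}
\item $\varphi$ is indecomposable, with group $S_r\wr S_2$ acting on $r^2$ points and pole orders $(ar,(r-a)r)$, where $r\geq3$ and $\gcd(a,r)=1$.
\item $\varphi$ is indecomposable, with pole orders $(5,5)$, $(4,12)$ or $(8,8)$.
\item $\varphi$ is decomposable, with pole orders $(8,8)$, $(10,10)$ or $(12,12)$.
\end{enumerate}
Moreover, $U(f)$ is the sum of exactly two irreducible subspaces. They are not isomorphic, and they are induced from those of $U(\varphi)$.
\end{theo}

We call these two subspaces the \emph{halves} of $U(f)$. Each of the degrees $r^2$, $10$, $20$ and $24$ is needed; see Section~\ref{sec:tang}.

\begin{theo}\label{theo:2}
Assume that $f$ is not dihedral. Let $C$ be any cycle and $g\in\C(z)$. Then $C=\sum_hC_h$ and $g=\sum_hg_h$. We have $\int_{C(t)}g\equiv0$ if and only if, for every decomposition $f=f_0\circ h$, one of the following holds:
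\begin{enumerate}
\item $C_h=0$;
\item $g_h=0$;
\item $f_0$ is exceptional, $C_h$ lies in one half of $U_h$, and $g_h$ takes its values in the complexification of the other.
\end{enumerate}
\end{theo}

Each $g_h$ is a function of $h$. It is computed recursively, since the mean of $g$ over the fibers of $h$ is the sum of the $g_{h'}$ with $V_{h'}\subset V_h$. For polynomials case (3) is void, and one recovers the solution of \cite{GP}. There a cycle is unbalanced in the sense of \cite{ABM} exactly when $C_{\id}\neq0$. With this as the definition, Theorem~2.2 of \cite{ABM} extends to non-dihedral Laurent polynomials without an exceptional left factor.

If $f$ is dihedral, a scaling of $z$ gives $f=A(z^d+z^{-d})$, with $d$ the depth. Write $g=g_1+g_2+g_3$, where the group $\mu_d$ of $d$-th roots of unity acts on the three terms through characters of order $1$, of order $2$, and of order at least $3$. Write $g_2=g_++g_-$ with $g_\pm(1/z)=\pm g_\pm(z)$. Let $W_\pm\subset\Q^\Omega$ be the corresponding subspaces and $C_\pm$ the components of $C$ in them.

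\begin{theo}\label{theo:3}
For dihedral $f$, we have $\int_{C(t)}g\equiv0$ if and only if the following three conditions hold.
\begin{enumerate}
\item $\int_{C(t)}g_1\equiv0$.
\item The integral of $g_3$ vanishes on the part of $C$ lying in each fiber of $z^d+z^{-d}$.
\item If $C_-=JC_+\neq0$ for some $G_f$-isomorphism $J\colon W_+\to W_-$, then $g_+=-J^{\mathsf T}g_-$. Otherwise $\int_{C(t)}g_+\equiv\int_{C(t)}g_-\equiv0$.
\end{enumerate}
\end{theo}

Condition (1) is Theorem~\ref{theo:2} for $A(z+1/z)$. For a Laurent polynomial $g$, condition (2) consists of linear relations between the coefficients of $z^l$ and $z^{-l}$. The two integrals in (3) belong to the polynomials $A(x^2-2)$ and $A(y^2+2)$, where $x,y=z^{d/2}\pm z^{-d/2}$.

\begin{theo}\label{theo:4}
Let $f=L(z^d)$ have depth $d$. The solutions of Problem~\ref{pr:2} are the Laurent polynomials
\[
g=g_0+\sum_jB_j\circ h_j+g_*
\]
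of the following form. No exponent of $g_0$ is divisible by $d$. The $B_j$ are polynomials, and $f=A_j\circ h_j$ with polynomials $A_j$. The term $g_*$ is zero unless $L$ is exceptional, in which case it takes its values in the half of $U_{z^d}$ that has no non-zero vector fixed by a loop around infinity.

If $f$ is real on the unit circle, then $L$ is not exceptional, and the $h_j$ can be chosen real on the unit circle.
\end{theo}

The last assertion proves the conjecture of \cite{ABC}.

\section{Imprimitivity systems and invariant subspaces}\label{sec:sys}

Put $G=G_f$ and $U=U(f)$. We may assume that the pole orders $n$ at $0$ and $m$ at $\infty$ satisfy $n\leq m$. A loop around infinity gives $\sigma\in G$ with two cycles $\Omega_0$ and $\Omega_\infty$, of lengths $n$ and $m$.

A transitive $G$-set defines a covering of the $t$-sphere, whose points over $\infty$ are the cycles of $\sigma$. So it has a genus. The \emph{index} of a permutation is its degree minus its number of cycles. By the Riemann--Hurwitz formula, the indices of the finite branch cycles of $f$ add up to $\deg f$. Also, a rational function of degree greater than one has at most two totally ramified points. This gives the following fact.

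\begin{itemize}
\item[(R)] If $\sigma$ has three cycles on a transitive $G$-set of genus zero, then only the trivial invariant partition refines the partition into these cycles.
\end{itemize}

By a \emph{system} we mean an imprimitivity system with blocks of more than one point, $\{\Omega\}$ included. Systems correspond to decompositions and are of two kinds \cite[Lemma 2.1]{Z}. A system is \emph{pure} if each block lies in a cycle of $\sigma$; then $h=z^e$. Otherwise it is \emph{mixed}; then $f=A\circ h$ with $A$ a polynomial and $h$ a proper Laurent polynomial. Thus $f$ is symmetric exactly when it has a mixed system with blocks of size two.

For a mixed system we always write
\[
k=\deg A,\qquad b=\deg h,\qquad \tau=\sigma^k,
\]
and $K$ is the subgroup of $G$ fixing all blocks. The stabilizer $G_B$ of a block $B$ induces $G_h$ on it, with $\tau$ acting as a loop around infinity. The group $K^B$ induced by $K$ is normal in $G_h$ and contains $\tau$.

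Put $n'=n/\gcd(n,m)$ and $m'=m/\gcd(n,m)$. Let $e$ divide the depth. For a suitable generator $\zeta$ of $\mu_e$,
\begin{equation}\label{eq:inertia}
\sigma^{\lcm(n,m)/e}\ \text{ multiplies $\Omega_\infty$ by $\zeta^{n'}$ and $\Omega_0$ by $\zeta^{-m'}$.}
\end{equation}
If this element lies in $\mu_e$, then $e\mid n'+m'$ and it generates $\mu_e$.

The space $U$ consists of the vectors with zero sum on each block of each minimal system. If all vectors of an invariant subspace agree at two given points, they are constant on the blocks of a system, so the subspace is orthogonal to $U$. In particular:
\begin{itemize}
\item[(F)] $G$ acts faithfully on every non-zero invariant subspace of $U$.
\end{itemize}

Let $f=L(z^d)$ have depth $d$, and let $X=\Omega/\mu_d$ be the fiber of $L$. The group $\mu_d$ commutes with $G$. For a character $\chi$ of $\mu_d$, let $W_\chi\subset\C^\Omega$ be its eigenspace. This is a monomial representation of $G$ with a basis indexed by $X$.

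\begin{lema}\label{lem:mult}
Let $Y$ be an isotypic component of $\C^\Omega$ of multiplicity greater than one. Then the multiplicity is two and $n=m$. Either $Y=W_\chi$ with $\chi$ of order two, or $f$ is symmetric and $Y=W_\chi\oplus W_{\chi^{-1}}$ with $\chi^2\neq1$.
\end{lema}

\begin{proof}
The eigenspaces of $\sigma$ have dimension at most two. Those of dimension two are spanned by a vector supported on $\Omega_0$ and one supported on $\Omega_\infty$. So the multiplicity is two and $Y$ is a sum of such eigenspaces. Hence $Y$ is stable under multiplication by the characteristic function of $\Omega_0$, and therefore of each translate of $\Omega_0$.

Lying in the same translates of $\Omega_0$ is an invariant relation whose classes lie in cycles of $\sigma$. Its classes are thus the orbits of $\mu_d$. Since $Y$ is also stable under $\mu_d$, it is a sum of one or two spaces $W_\chi$. Its parts on $\Omega_0$ and $\Omega_\infty$ have the same dimension, so $n=m$.

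Now $\sigma^{m/d}$ acts on the two parts of $W_\chi$ by mutually inverse scalars, each of which determines $\chi$. If $Y=W_\chi$, these scalars agree, so $\chi^2=1$. Also $\chi\neq1$, because the trivial representation occurs once.

If $Y=W_\chi\oplus W_{\chi'}$, an isomorphism between the summands must interchange the two parts, and $\chi'=\chi^{-1}$. If its entry at $(x,y)\in X^2$ is not zero, every translate of $\Omega_0$ separates $x$ from $y$. So $x$ determines $y$, and these pairs form a mixed system of $L$.
\end{proof}

Join two points of $\Omega$ if the orthogonal projector onto some invariant subspace of $U$ has a non-zero entry at them. We call $f$ \emph{tight} if it is exceptional and this graph is connected.

\begin{lema}\label{lem:tight}
If $f$ is exceptional, then $f=A\circ\varphi$ with $A$ a polynomial and $\varphi$ tight. Induction is a bijection from the invariant subspaces of $U(\varphi)$ to those of $U$.
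\end{lema}

\begin{proof}
The components of the graph are the fibers of a right factor $\varphi$. Every invariant subspace of $U$ is the direct sum of its parts on the components. If a minimal block met the components in single points, each of these parts would vanish. So every minimal block lies in a component, and the part of $U$ on a component is $U(\varphi)$. This gives the bijection and shows that the graph of $\varphi$ is connected. Finally $\varphi$ is not a power of $z$, because $U(\varphi)$ is reducible.
\end{proof}

The next lemma is a signed form of the theorem of \cite{PM}. Its proof uses Schur's device of raising to the $p$-th power \cite[\S23]{W}.

\begin{lema}\label{lem:sym}
A symmetric Laurent polynomial is not exceptional.
\end{lema}

\begin{proof}
The space $U$ lies in the space $W$ of vectors that are odd under the symmetry. Restriction to $\Omega_\infty$ identifies $W$ with $\Q[\Z/m]$. The group $G$ acts by signed permutations and $\sigma$ by a shift.

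Let $\mathcal R\subset\Q[\Z/m]$ be the algebra of those $G$-endomorphisms $S$ whose coefficient $S(x)$ depends only on the order of $x$. It is commutative and contains the projectors onto all invariant subspaces. So it suffices to show that $\mathcal R$ acts on $U$ by scalars. Applying an odd function to the coefficients preserves $\mathcal R$. Hence $\mathcal R$ has a basis of elements with coefficients $0,\pm1$ and disjoint supports.

Let $S$ be a basis element. We use induction on the order $o$ of the group generated by its support, the case $o=1$ being trivial. Choose a prime $p\mid o$, odd if possible, and an element $\pi$ of order $p$. Put $S_0(x)=S(x)-S(x+\pi)$ if the order of $x$ is prime to $p$, and $S_0(x)=0$ otherwise. Then $S-S_0$ is invariant under translation by $\pi$. The support of $S_0$ generates a group of order less than $o$.

We claim that $S_0\in\mathcal R$. For $p=2$ it is a multiple of the identity. For odd $p$ we have $S^p\equiv\sum S(x)[px]\equiv S_0 \pmod p$. The support of $S$ contains an element of order divisible by $p$, where $S_0$ vanishes. So the coefficient of $S$ in $S^p$ is divisible by $p$. Since $|S_0|\leq2$, it follows that $S_0$ vanishes on the support of $S$. Thus $S_0$ has coefficients $0,\pm1$, and it is obtained from $S^p$ by taking residues of least absolute value. This proves the claim.

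By induction $S_0$ is scalar on $U$. The image of $S-S_0$ consists of vectors that agree at $0$ and $\pi$, so it is orthogonal to $U$. Hence $S-S_0$ vanishes on $U$.
\end{proof}

\section{Indecomposable right factors}\label{sec:prim}

Let $H$ be a primitive group of degree $b\geq3$, and let $\tau\in H$ have exactly two cycles, of lengths $b_0\leq b_1$. We say that $H$ is of \emph{product type} if $b=r^2$ and $H\leq S_r\wr S_2$ in product action, with $\tau\in S_r\times S_r$. Then one component of $\tau$ is an $r$-cycle. The other has two cycles, of lengths $a$ and $r-a$ prime to $r$. We need the following consequences of M\"uller's list.

\begin{theo}[{\cite[Theorem 3.3]{M}}]\label{theo:M}
The group $H$ is of product type, affine or almost simple. If it is not doubly transitive, it has rank three, and either it is of product type or $(b_0,b_1)$ is $(5,5)$, $(4,12)$ or $(8,8)$.
\begin{enumerate}
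\item[(a)] Let $H$ be affine of degree $p^s$. Then $b_0\in\{1,p\}$, or $p=2$ and $b_0=4$, or $b_0=b_1=8$. If $b_0=b_1=4$, then $H=AGL_3(2)$. Unless $(b_0,b_1)$ is $(4,12)$ or $(8,8)$, the point stabilizer has a non-trivial normal subgroup of order prime to $p$, or is $GL_s(2)$, or is $A_7<GL_4(2)$.
\item[(b)] Let $H$ be almost simple. Then it is $A_5$ or $S_5$ on ten points; or it is triply transitive with socle $A_b$, $PSL_2(9)$ or a Mathieu group; or it has socle $PSL_s(q)$ acting on projective space. In the last case, $s=2$, $q$ is prime and $b_0=1$; or $s$ is even, $q$ is odd and $b_0=b_1$; or $(s,q,b_0)=(3,4,7)$.
\end{enumerate}
\end{theo}

Let $H$ be affine with translation group $T$. If $b_0<b_1$, then $\rho=\tau^{b_0}$ has order prime to $p$, and we take one of its fixed points as origin. Then
\begin{equation}\label{eq:T}
T=T_1\oplus T_2,\qquad |T_1|=b_0,
\end{equation}
where $\rho$ is trivial on $T_1$ and is a Singer cycle on $T_2$. The $p$-part of $\tau$ is a full cycle on $T_1$ and is trivial on $T_2$. Comparing eigenvalues, the $\rho$-module $T_2$ is self-dual only if $|T_2|$ is $3$ or $4$.

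If $b_0=b_1=8$, the linear part of $\tau$ is a single Jordan block, since $GL_4(2)$ has no element of order $8$. In all affine cases with $b_0>1$, except $(4,4)$, the element $\tau^{b_1/p}$ is a translation.

\begin{lema}\label{lem:normal}
Suppose that $H$ is not of product type and that $\tau\in K\trianglelefteq H$. Then $K$ is primitive and not regular, or $b=4$ and $K$ is the Klein group $V_4$.
\end{lema}

\begin{proof}
In case (b) the socle is primitive. In case (a), if $K$ is imprimitive, then $T$ is a direct sum of at least two irreducible $K$-modules of equal dimension. Let $b_0<b_1$. One summand contains $T_2$ and the others lie in $T_1$. Since $|T_1|\leq|T_2|$, the summands are $T_1$ and $T_2$. They are not isomorphic, so $H$ permutes them and is of product type. For $b_0=b_1=8$ the module $T$ is indecomposable. For $b_0=b_1=4$ we have $K=H$. Only $b_0=b_1=2$ remains. Finally, a regular primitive group is cyclic of prime order, and cannot contain $\tau$.
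\end{proof}

\begin{lema}\label{lem:aut}
Let $H$ be affine or almost simple. Let $\alpha$ be an automorphism of $H$ that fixes $\tau$ and whose $k$-th power is conjugation by $\tau$. Suppose that $\alpha$ moves the conjugacy class of point stabilizers. Then $H$ is $A_6$, $S_6$, $AGL_3(2)$ or $M_{12}$, of degree $6$, $6$, $8$ or $12$. Moreover $\alpha$ interchanges two classes, and $H$ is transitive on the product of the two actions.
\end{lema}

\begin{proof}
For the four listed groups the last sentence is well known. In case (b), the only other possibility is that $\alpha$ is a duality of $PSL_s(q)$ with $s\geq3$. Then $k$ is even. For $PSL_3(4)$, all squares in the automorphism group lie in $PGL_3(4)$, which has no element of order $14$.

So let $q=p^e$ be odd, $s\geq4$, and $b_0=b_1$. By Zsigmondy's theorem, $p^{es}-1$ has a primitive prime divisor $\ell$. It divides the order $b_0$ of $\tau$. The centralizer in $P\Gamma L_s(q)$ of an element of order $\ell$ is a Singer group, so $\tau$ lies in one. The duality $\alpha$ acts on this group by $x\mapsto x^{-p^j}$, with $0\leq j<es$. Hence $b_0\mid p^j+1$, and reduction modulo $\ell$ gives $j=es/2$. But $q^{s/2}+1<(q^s-1)/(2q-2)=b_0$.

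In case (a), the classes of complements to $T$ correspond to $H^1(H/T,T)$. This group vanishes if $H/T$ has a non-trivial normal subgroup of order prime to $p$. It also vanishes for $A_7$ and for $GL_s(2)$ with $s\neq3$, and it has order two for $GL_3(2)$ \cite[\S7.3]{C}.

There remain the types $(8,8)$ and $(4,12)$. Let $\gamma\in GL_4(2)\cong A_8$ be induced by $\alpha$. Then $\gamma^k$ has order $4$ or $6$. No element of $A_8$ has as its order a proper multiple of $4$ or of $6$. So $k$ is odd and $\gamma$ is a power of $\gamma^k$. Up to an inner automorphism, $\alpha$ is therefore trivial on $T$, and so on $H/T$. Thus $\alpha^2$ is inner. So is $\alpha^k$, and hence $\alpha$.
\end{proof}

\begin{lema}\label{lem:prod}
Let $h$ be a Laurent polynomial whose group is of product type.
\begin{enumerate}
\item $G_h=S_r\wr S_2$, and the normal closure of $\tau$ is $S_r\times S_r$.
\item The set of the $2r$ rows and columns has genus zero.
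\item For $d>1$, the group of $h(z^d)$ has an element outside $\mu_d$ that preserves every orbit of $\mu_d$.
\end{enumerate}
\end{lema}

\begin{proof}
An element interchanging rows and columns has index at least $(r^2-r)/2$. The number of such branch cycles is even and positive, and the total index is $r^2$, so there are two. Thus the double covering given by the two directions is rational. We may write it as $t=w+1/w$.

The permutation module on rows and columns is the sum of the module on directions and a submodule of $\Q^{r^2}$ without fixed vectors. The genus is half the dimension of the space of homomorphisms from the permutation module to the first cohomology of the Galois closure. This gives (2).

The rows therefore form a rational covering of the $w$-sphere, with ramification $(r)$ and $(a,r-a)$ over two points. So they are the roots of $P(x)=w$, where $P(x)=c\,x^a(x-1)^{r-a}$. The columns are the roots of $P(y)=1/w$. The group of $P$ is $S_r$. The two components of $\tau$ have coprime orders, so each is a power of $\tau$. One of them is odd, and (1) follows.

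Suppose that (3) fails. Then $d\mid r$ by \eqref{eq:inertia}, and the quotient of any two roots of $h-t$ is a $d$-th power in the splitting field of $h-t$. The function $xy\in\C(z)$ has no zero or pole over a finite value of $t$, so it is a monomial. Hence $x/x'=\xi^d$ in that field, for any two rows $x\neq x'$.

The second factor $S_r$ acts on $\xi$ by a character. This character does not depend on $(x,x')$, by double transitivity of the first factor. It is trivial because $(x/x')(x'/x'')=x/x''$. So $\xi$ lies in the splitting field of $P(x)-w$. At a place of this field over $w=0$, some quotient $x/x'$ has order $r-a$. Thus $d\mid r-a$, a contradiction.
\end{proof}

Let now $h$ be indecomposable with pole orders $(2,2)$. Its \emph{resolvent} is the cubic covering given by the partitions of a fiber into two pairs. It is unramified at infinity. The index of an element of $S_4$ does not increase on passing to $S_3$, and the finite indices of $h$ add up to $4$. Hence the resolvent has genus zero and the same finite branch points as $h$.

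Suppose that $f=A\circ h$, with $k>1$ and $K^B=V_4$. A \emph{flag} is a block $B$ together with a non-trivial character of $K$ factoring through $K^B$. Flags correspond to partitions of blocks into pairs, so they form a $G$-set of genus zero. On it $\sigma$ has three cycles of length $k$. We denote the flags by $(i,\epsilon)$, where $i\in\Z/k$ is the block and $\epsilon\in\{0,1,2\}$ is the cycle. We take $\epsilon=0$ for the characters trivial on $\tau$. Let $e$ be the number of flags with a given character.

\begin{lema}\label{lem:klein}
Assume that the blocks form a connected graph when those sharing a character are joined. Then either $K=V_4$ and $e=k=4$, or $K\neq V_4$, $e=2$ and $k\in\{4,6\}$. The map from flags to characters has a unique deck involution. It sends $(i,1)$ to $(i+j,2)$, where $2j\neq0$.
\end{lema}

\begin{proof}
This map is a rational function $\beta$ of degree $e>1$, totally ramified at the point $\epsilon=0$. By (R), the other two points over $\infty$ have the same image. Each has multiplicity $e/2$. So $\beta=(u^2-1)^{e/2}$ in suitable coordinates. The involution $u\mapsto-u$ sends $(i,0)$ to $(i+k/2,0)$, and $(i,1)$ to $(i+j,2)$ for some $j$.

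Let $Z_e\subset\Z/k$ be the subgroup of order $e$. The fibers of $\beta$ are the sets
\[
(i+Z_e,0)\qquad\text{and}\qquad(i+Z_{e/2},1)\cup(i+j+Z_{e/2},2).
\]
By connectedness, $Z_e$ and $j$ generate $\Z/k$. Also $j\notin Z_{e/2}$, since the three characters of a block are distinct.

Suppose that $j\notin Z_e$, so that $K\neq V_4$. Two blocks have the same three characters exactly when they differ by an element of $Z_{e/2}$. So the sets $(i+Z_{e/2},\epsilon)$ form an invariant partition, and $e=2$ by (R). The flags are now the arcs of the cubic graph on $\Z/k$ with steps $k/2$ and $\pm j$, and $G$ is transitive on them. The edge $\{0,k/2\}$ lies on two $4$-cycles, hence so does $\{0,j\}$. This forces $4j=0$ or $3j=k/2$, so $k\in\{4,6\}$.

Suppose that $j\in Z_e$. Then $e=k$, there are only three characters, and $K=V_4$. The map $\beta$ is the pullback of $A$ by the cubic covering $R$ given by the characters. Over finite values of $t$, the total ramification of $\beta$ is $1$. A critical point of $A$ of multiplicity $e_0$ contributes $\sum(e_0-\gcd(e_0,e_i))$ to it, where the $e_i$ are the multiplicities of $R$ over its critical value. This is $1$ only if $e_0=2$. It is $0$ only if $e_0=3$ and $R$ is totally ramified there.

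As $R$ is ramified at infinity, it has at most one totally ramified finite point. So $A$ has one simple critical point, and $s$ points of multiplicity three in a single fiber. Thus $k=2s+2\geq3s$. If $k=2$, or if $k=6$ and $A$ is the cube of a quadratic up to a constant, the point stabilizer of $G_A=G/K$ is a $2$-group. But it must be transitive on the three characters. Hence $k=4$, and $j$ is odd.
\end{proof}

\section{Tight Laurent polynomials with a mixed minimal system}\label{sec:mixed}

\begin{prop}\label{prop:mixed}
Let $f$ be tight, with a mixed minimal system. Then one of the following holds.
\begin{enumerate}
\item $f$ is indecomposable and $G$ has rank three.
\item $f=L(z^2)$, where $L$ is indecomposable with pole orders $(5,5)$.
\item The system is as in Lemma~\ref{lem:klein}, so $n=m\in\{8,12\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $b\geq3$ by Lemma~\ref{lem:sym}. If $k=1$, then (1) holds by Theorem~\ref{theo:M}. Let $k>1$, and let $V_B^0$ be the space of vectors on a block $B$ with zero sum. We have $U\subset\bigoplus V_B^0$, and the submatrices of a projector are $K$-homomorphisms between these spaces. Call two blocks \emph{linked} if their spaces share a complex irreducible constituent. By tightness, linking gives a connected graph. If $K^B=V_4$, we obtain (3).

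Suppose that $G_h$ is of product type. Let $K_1\leq K$ preserve the two directions in every block. By Lemma~\ref{lem:prod} it induces $S_r\times S_r$ on each block. The constituents of $V_B^0$ are the two standard modules and their tensor product. The latter is faithful, and $S_r\times S_r$ has a unique direct decomposition. So linked blocks share a standard module, and hence contain lines (rows or columns) with the same stabilizer in $K_1$. Such lines lie in cycles of $\tau$ of equal length. On the set of all lines, $\sigma$ has three cycles, on which $\tau$ has the distinct cycle lengths $r$, $a$ and $r-a$. This set has genus zero, which contradicts (R).

By Lemma~\ref{lem:normal} we may now assume that $K^B$ is primitive and not regular. It acts faithfully on each constituent of $V_B^0$. So $K$ has the same kernel on linked blocks, and is faithful on every block. Apply Lemma~\ref{lem:aut} to conjugation by $\sigma$. Its two inequivalent actions are not linked, so the actions of $K$ on all blocks are equivalent.

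Points with the same stabilizer in $K$ therefore give a decomposition of $G$-sets $\Omega=\Omega_1\times\Omega_2$. Here $\Omega_2$ is the fiber of $A$, and $K$ acts on $\Omega_1$ as it does on $B$. We have $U\subset U(\Omega_1)\otimes U(A)$, where $U(\Omega_1)$ is the zero-sum space. If $K$ is doubly transitive, then $U(\Omega_1)$ is absolutely irreducible under $K$, and $K$ is trivial on $U(A)$. The tensor product is then irreducible by \cite{PM}, which is impossible.

So $K$ has rank three. Then $\sigma$ has two cycles on $\Omega_1$. This is clear if $n\neq m$. If $n=m$, then $b\in\{10,16\}$ and the subdegrees of $K$ are distinct. So $G$ is not doubly transitive on $\Omega_1$, and Schur's theorem \cite[Theorem 25.3]{W} excludes a full cycle.

It follows that $k$ is prime to the cycle lengths $b_0,b_1$ on $\Omega_1$, and that the sets $\{x\}\times\Omega_2$ are the orbits of $\mu_k$. The group $\mu_k$ commutes with $K$, so it acts regularly on $\Omega_2$. Every block meets both cycles of $\sigma$, so \eqref{eq:inertia} gives $k\mid n'+m'$. In each rank three case other than $(5,5)$, the number $n'+m'$ divides $b_0$, forcing $k=1$. Thus (2) holds.
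\end{proof}

\section{Tight Laurent polynomials with only pure minimal systems}\label{sec:pure}

In this section $f=L(z^d)$ is tight, of depth $d$, and all its minimal systems are pure. So $d\geq2$ and $f$ is not symmetric. The Laurent polynomial $L$ has no pure system and no system with blocks of size two.

The space $U\otimes\C$ is the sum of the $W_\chi$ with $\chi$ faithful. These are Galois conjugate, and by Lemma~\ref{lem:mult} they have no common constituent. Fix one of them, $W$, and put $F=\Q(\mu_d)$. The projectors onto invariant subspaces of $U$ restrict to idempotents of $\End_G(W)$ with entries in $F$. We call these the \emph{idempotents}. Their non-zero entries connect $X$. An element of $G$ acting trivially on $X$ is diagonal on $W$ and commutes with the idempotents, so it is scalar. By \eqref{eq:inertia},
\[
d\mid n'+m',\qquad\mu_d\leq G,\qquad G/\mu_d=G_L.
\]
In particular $d=2$ if $n=m$. Bars will denote images modulo $\mu_d$.

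Write $L=A\circ h$ with $h$ indecomposable, so that $b\geq3$. Blocks $B$ now lie in $X$, and $K\leq G$ is the subgroup fixing them all. We have $W=\bigoplus W_B$. The blocks form a connected graph when those whose $K$-modules $W_B$ share a constituent are joined.

\begin{prop}\label{prop:pure}
We have $d=2$. Either $L$ is indecomposable with pole orders $(5,5)$, or $h$ has pole orders $(2,2)$, $k\in\{2,3\}$ and $\dim\End_G(W)\leq k$.
\end{prop}

We need four lemmas.

\begin{lema}\label{lem:line}
If $\bar K^B$ is primitive and not regular, then $W_B$ has no $K$-invariant line. If $\bar K^B$ is triply transitive, or has socle $PSL_s(q)$ on projective space with $s\geq3$, then $W_B$ is absolutely irreducible.
\end{lema}

\begin{proof}
Consider the subgroup of $K$ generated by the stabilizers of the points of $\Omega$ over $B$. It is normal in $G_B$ and transitive on $B$. It fixes a generator of any invariant line, and such a generator takes distinct values on each orbit of $\mu_d$. So its orbits over $B$ would be blocks of $G$ containing no pure block. This contradicts our hypothesis on $f$.

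Let $\bar K^B$ be doubly transitive and $W_B$ reducible. Then $\End_K(W_B)$ is spanned by $I$ and a matrix $S$ with zero diagonal and all other entries in $\mu_d$. The function
\[
c(x,y,z)=S_{xy}S_{yz}/S_{xz}
\]
on triples of distinct points is invariant. If it has a constant value $c_0$, then $S+c_0I$ has rank one, and its image is an invariant line. So $c$ is not constant, which excludes triple transitivity. For $PSL_s(q)$, the function $c$ is constant on non-collinear triples. The identity $c(x,y,z)c(x,z,w)=c(y,z,w)c(x,y,w)$, with $w$ off the line, shows that it has the same value on collinear triples.
\end{proof}

\begin{lema}\label{lem:transv}
No system of $L$ has blocks meeting each $B$ in at most one point.
\end{lema}

\begin{proof}
The image under $K$ of such a block is a block that splits as a product. The corresponding right factor of $L$ is $A_1\circ h_1=A_2\circ h_2$, with non-linear polynomials $A_1,A_2$. The curve $A_1(x)=A_2(y)$ is irreducible, is parametrized birationally by $(h_1,h_2)$, and has two points at infinity. Thus $\gcd(\deg A_1,\deg A_2)=2$.

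By Bilu and Tichy \cite{BT} (see \cite[Theorem 1.5]{Z}), up to affine changes and order, the pair $(A_1,A_2)$ is one of
\[
(x^2,\ (x^2-4)p(x)^2),\qquad((x^2/3-1)^3,\ 3x^4-4x^3),\qquad(D_{2i},\ -D_{2j}),
\]
where $p$ is a polynomial and $D_i$ is a Dickson polynomial. In each case $A_1$ is even. The involution $x\mapsto-x$ gives a system of $L$ with blocks of size two, which is impossible.
\end{proof}

\begin{lema}\label{lem:gcd}
Assume that $W_B$ is absolutely irreducible under $K$.
\begin{enumerate}
\item If $n<m$, then $\gcd(k,m/k)=1$.
\item If $k=2$ and $K$ is transitive on the product of the two blocks, then $b\notin\{6,8,12\}$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Since $n<m$, some primitive $(m/k)$-th root of unity $\theta$ is a simple eigenvalue of $\tau$ on each $W_B$. Let $v\in W_B$ be an eigenvector defined over $\Q(\theta)\supset F$. The $\theta$-eigenspace in $W$ has the basis $\sigma^iv$, $0\leq i<k$. So it is $\Q(\theta)[\lambda]/(\lambda^k-\theta)$, and an idempotent $E$ acts on it as an idempotent of this ring.

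Let a prime $\ell$ divide $k$ and $m/k$. The automorphism $\lambda\mapsto\lambda^{1+m/\ell}$ of $\Q(\mu_m)$ fixes $\theta$. It multiplies all roots of $\lambda^k-\theta$ by the same primitive $\ell$-th root of unity. Hence the idempotent is a polynomial in $\lambda^\ell$. So $Ev$ has no component in $\sigma^iW_B$ for $\ell\nmid i$. By Schur's lemma, the corresponding submatrices of $E$ vanish. This contradicts connectedness.

(2) The algebra $\End_G(W)$ is spanned by $I$ and a matrix $S$ whose entries lie in $\mu_d$ between the two blocks and vanish elsewhere. We have $S^*S=bI$ and $S^*\in\mu_dS$. So $S^2=\varepsilon bI$ with $\varepsilon\in\mu_d$. As there is a non-scalar idempotent, $\varepsilon b$ is a square in $F$. This fails for $b=6,8,12$ if $F=\Q$. Otherwise $n<m$, and $d$ is odd by (1). Then $\varepsilon$ is a square, while $2$ ramifies in $\Q(\sqrt b)$ and not in $F$.
\end{proof}

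\begin{lema}\label{lem:quad}
Let $d=2$. Let $N\trianglelefteq G$ contain $-1$ and $\tau^4$, with $\bar N$ an elementary abelian $2$-group. If all Jordan blocks of $\tau$ on $\bar N$ have size four, then $\tau^8=1$.
\end{lema}

\begin{proof}
Squaring defines an invariant quadratic form $Q$ on $\bar N$, with polar form $\langle\,,\rangle$. Let $\gamma$ be the action of $\tau$. The vector $w=\bar\tau^4$ is fixed by $\gamma$. So $w=u+\gamma u$ with $u=v+\gamma v$ for some $v$. Then
$Q(w)=\langle u,\gamma u\rangle=\langle u,w\rangle=\langle v+\gamma v,w\rangle=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
\emph{Case 1: $k=1$.} Here $K=G$, and $W$ is reducible but has no invariant line. By Lemma~\ref{lem:prod}(3), $G_L$ is not of product type. By Lemma~\ref{lem:line} it is not triply transitive, and does not have socle $PSL_s(q)$ with $s\geq3$. We assume $(b_0,b_1)\neq(5,5)$ and derive a contradiction.

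Let $G_L$ be affine with $b>4$, and let $N$ be the preimage of $T$. Suppose that $b_0=1$. Then $T$ is not self-dual, so the commutator form vanishes and $N$ is abelian. The module $W$ is the sum of $b$ distinct characters of $N$. They form an affine space on which $\sigma$ has orbits of lengths $1$ and $b-1$. So $W$ is irreducible or contains an invariant line, a contradiction.

Suppose that $b_0>1$. Then $d$ divides $b/b_0$, so it is a power of $p$. The element $\sigma^{b_1/p}$ lies in $N$, and its $p$-th power generates $\mu_d$. So the $p$-th power map $T\to\mu_d/\mu_d^p$ is invariant and non-trivial. It is not a homomorphism, because $T$ is irreducible and $|T|>p$. Therefore $d=2$, and the map is a non-degenerate quadratic form $Q$. Then $G_L$ is not doubly transitive, so it has rank three and $b=16$.

The type $(8,8)$ contradicts Lemma~\ref{lem:quad}, since $\sigma^8=-1$. For the type $(4,12)$, the form $Q$ is not split, as $G_L$ would be of product type. So $Q$ has five non-zero singular vectors, forming one orbit. They lift to pairwise anticommuting involutions $\gamma_1,\dots,\gamma_5$. The group $N$ is regular on $\Omega$, so the idempotents are right multiplications by elements of its group algebra. Being symmetric and $G$-invariant, they are rational combinations of $1$ and $S=\sum\pm\gamma_i$. Since $S^2=5$, they are scalar, a contradiction.

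There remains the socle $PSL_2(q)$, in which we include $A_4=PSL_2(3)$. Take $S$ and $c$ as in Lemma~\ref{lem:line}. The eigenvalues of $S$ lie in $F$, and $c$ is not constant.

Suppose that $b_0=1$, so $q$ is prime and $d\mid q+1$. In a basis permuted by the $q$-part of $\sigma$, the matrix $S$ is a circulant $(s_{j-i})$ of order $q$ with a constant border. The sums $\sum_{j\neq0}s_j\omega^j$, for $1\neq\omega\in\mu_q$, are eigenvalues and so lie in $F$. The $\omega^j$ with $j\neq0$ are linearly independent over $F$, so all $s_j$ are equal. Then $c$ is constant, a contradiction.

Suppose that $b_0=b_1$, so $q$ is odd and $d=2$. The group $PSL_2(q)$ has two orbits on ordered triples, and for fixed $x,z$ the triples $(x,y,z)$ are divided equally between them. Thus $\sum_yc(x,y,z)=0$ and $S^2=\pm qI$. So $q$ is a square, and $q\geq25$ because $b\neq10$.

A non-trivial element of $P\Gamma L_2(q)$ fixes at most $\sqrt q+1$ points. So an element of order $o$ has index at least $(1-1/o)(q-\sqrt q)$. The finite branch cycles have total index $q+1$ and do not generate a cyclic or dihedral group. Hence there are two of them, $\gamma_1$ and $\gamma_2$, with $\gamma_2^2\neq1$. Moreover $\frac76(q-\sqrt q)\leq q+1$, so $q\in\{25,49\}$.

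Now $\gamma_2^2\in PSL_2(q)$ fixes at most two points, and so
\[
\tfrac12(q-\sqrt q)+\tfrac23(q-1)\leq q+1.
\]
This fails for $q=49$. For $q=25$ it is an equality. Then $\gamma_2$ has order $3$, and $\gamma_1$ has six fixed points and so lies outside $PSL_2(25)$. Their product cannot have order $13$. This finishes Case 1.

\medskip
For $k>1$, let $D_B$ be the group of diagonal matrices induced by $K$ on $W_B$.

\emph{Case 2: $k>1$ and $D_B$ is scalar.} Suppose that $G_h$ is of product type. By Lemma~\ref{lem:prod}(3), $G_B$ induces a non-scalar diagonal matrix $\delta$. Its commutators with $K$ lie in $D_B$, so they are scalar. Thus $\delta$ commutes with every element of $K$ fixing a point of $B$. These elements generate a group transitive on $B$, so $\delta$ is scalar after all.

Suppose that $\bar K^B=V_4$. Then $d=2$ and $\tau^2=-1$, and $G_B$ is transitive on the involutions of $V_4$. So $K$ induces the quaternion group on $W_B$, faithfully on each constituent. By connectedness $K$ is the quaternion group. Lemma~\ref{lem:klein}, applied to $L$, gives $k=4$. Then $\sigma^4$ induces an automorphism of $K$ of order two. But no fourth power in $\operatorname{Aut}K\cong S_4$ has order two.

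So $\bar K^B$ is primitive and not regular, by Lemma~\ref{lem:normal}. The kernel of $K$ on $B$ is scalar on $W_B$. If it is non-trivial on another block $B'$, it is transitive there, and its eigenspaces in $W_{B'}$ have dimension at most one. By Lemma~\ref{lem:line}, $W_B$ and $W_{B'}$ then share no constituent. By connectedness $\bar K$ is faithful on every block.

The actions on distinct blocks are inequivalent. Otherwise, points with equal stabilizers in $\bar K$ would contradict Lemma~\ref{lem:transv}. By Lemma~\ref{lem:aut}, $k=2$, $b\in\{6,8,12\}$, and $\bar K$ is triply transitive on each block and transitive on their product. This contradicts Lemmas~\ref{lem:line} and~\ref{lem:gcd}(2).

\medskip
\emph{Case 3: $k>1$ and $D_B$ is not scalar.} By primitivity of $G_h$, the characters of $D_B$ at the points of $B$ are distinct. So $W_B$ is absolutely irreducible. By connectedness all $W_B$ are isomorphic, hence faithful. We may therefore regard $D_B$ as the kernel of $K$ on $B$, an abelian normal subgroup of $K$.

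The $k$ groups $D_B$ are distinct. Otherwise, points with the same group and the same character would contradict Lemma~\ref{lem:transv}. So $D_{B'}$ induces on $B\neq B'$ a non-trivial abelian subnormal subgroup of $G_h$. Hence $G_h$ is affine, and this subgroup consists of translations.

Let $N\leq K$ consist of the elements acting by translations on every block. Then $\bar N$ is elementary abelian and $\bar N/\bar D_B=T$. The module $W_B$ is faithful and irreducible for $N$. So the commutator form on $\bar N$ is non-degenerate and $|\bar N|=b^2$. Each $\bar D_B$ is a maximal isotropic subspace, dual to $T$. The intersection of all $\bar D_B$ is trivial.

Let $n<m$, and use \eqref{eq:T}. We have $[\bar N,\rho]\cong T_2\oplus T_2^*$. The submodules $[\bar D_B,\rho]\cong T_2^*$ are permuted transitively by $\sigma$ and are not all equal. Hence $T_2$ is self-dual, and $|T_2|$ is $3$ or $4$. Since $1<d\mid|T_2|$, the number $m/k=db_0(|T_2|-1)$ is divisible by $6$. By Lemma~\ref{lem:gcd}, $k$ is prime to $6$. But $[\bar N,\rho]$ has only $|T_2|+1$ submodules of order $|T_2|$. So $|T_2|=4$ and $\sigma$ permutes five of them cyclically. Together with $\rho$, this gives an element of order $15$ in $Sp_4(2)\cong S_6$, which is absurd.

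So $n=m$, $d=2$ and $b\in\{4,8,16\}$. If $b=16$, then $\tau^4\in N$. Also $\tau$ has one Jordan block of size four on each of $T$ and $T^*$, and hence two on $\bar N$. This contradicts Lemma~\ref{lem:quad}, as $\tau^8=-1$.

If $b=8$, then $\bar K^B=AGL_3(2)$. The $K$-module $\bar N$ has two non-isomorphic composition factors, so it has at most two submodules of order $8$. Thus $k=2$, and $D_B$ is transitive on the other block. This contradicts Lemma~\ref{lem:gcd}(2).

So $b=4$. Each $\bar D_B$ is a totally singular plane for the squaring form on $\bar N\cong\F_2^4$. There are six such planes, in two families of three. Each non-zero vector of $\bar D_B$ lies on exactly one plane of the other family. The group $G_B$ is transitive on these vectors, hence on that family. Therefore $k\in\{2,3,6\}$. By Schur's lemma, $\dim\End_G(W)\leq k$.

It remains to exclude $k=6$. The two families give $A=P^2$ up to a constant, with $P$ cubic. The non-zero vectors of $\bar D_B\cong T^*$ form the resolvent of $h$. So the resolvent is the curve $P(x)+P(y)=0$ over the $x$-line, and this curve is irreducible of genus zero. In particular $P$ is not a cube plus a constant, and it is not odd after a translation.

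Hence $P$ has a critical value $c\neq0$ such that $-c$ is not critical and $P-c$ has a simple root $x_1$. The resolvent is unramified over $x_1$, and so is $h$. A loop around $t=c^2$ thus acts trivially on one space $W_B$. It centralizes $K$, because $K$ is faithful on $W_B$. So it fixes all the groups $D_{B'}$, and hence all blocks. But $c^2$ is a critical value of $A$.
\end{proof}

\section{Tangential center problem for Laurent polynomials}\label{sec:tang}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
By Lemma~\ref{lem:tight} we may assume that $f$ is tight. The list follows from Propositions~\ref{prop:mixed} and~\ref{prop:pure}, Theorem~\ref{theo:M} and Lemma~\ref{lem:prod}. If $f$ is indecomposable, rank three gives two non-isomorphic summands. So let $n=m\in\{8,10,12\}$.

If $m=8$, then $\sigma^4$ is non-trivial on every summand of $U$, by (F). So each summand has a primitive $m$-th root of unity as an eigenvalue of $\sigma$. The same holds for $m=10,12$ when $f$ is even, since $\sigma^{m/2}=-1$ on $U$ and the odd part of $\sigma$ acts non-trivially. Each summand is rational, so it has all these eigenvalues. They have multiplicity two in $\C^\Omega$, so there are at most two summands.

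The remaining case is Lemma~\ref{lem:klein} with $k=6$ and $e=2$. Each character of $K$ occurs at most twice in $U$. The characters are conjugate under $G$, so each occurs in every summand. Again there are at most two.

If the summands were isomorphic, Lemmas~\ref{lem:mult} and~\ref{lem:sym} would show that $f$ is even and that $\dim\End_G(W_\chi)=4$ for $\chi$ of order two. In Proposition~\ref{prop:mixed}(3), $f$ is not even, because $\sigma^{m/2}=\tau$ preserves the blocks of a minimal mixed system. In the other cases this dimension is at most the rank of $G_L$ (for $m=10$) or at most $k$. So it is at most three.
\end{proof}

Let $Y_C$ be the invariant subspace generated by $C$. By analytic continuation,
\begin{equation}\label{eq:orth}
\int_{C(t)}g\equiv0\iff(g(z_i(t)))_i\ \text{ is orthogonal to }Y_C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
We claim that no irreducible rational representation occurs twice in $\Q^\Omega$. Otherwise, by Lemma~\ref{lem:mult}, $n=m$ and some $W_\chi$ with $\chi$ of order two is the sum of two isomorphic, absolutely irreducible rational subspaces. This $W_\chi$ is the odd part of the permutation module of $f_2=L(z^2)$, whose group contains $-1$.

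Suppose that $f_2$ has a mixed minimal system, with blocks of size $b$. By minimality, $-1$ fixes no block. So the odd vectors constant on blocks form an invariant subspace of dimension $\dim W_\chi/b$. Then $b=2$, and $f$ is dihedral. Hence there is no such system, and $W_\chi=U(f_2)\otimes\C$. This contradicts Theorem~\ref{theo:1} and proves the claim.

The spaces $U_h$ span $\Q^\Omega$. Two of them meet trivially, because $V_h\cap V_{h'}$ is again of the form $V_{h''}$. By the claim they are mutually orthogonal, and $Y_C$ is the sum of the irreducible subspaces in which $C$ has a non-zero component. By \cite{PM} and Theorem~\ref{theo:1}, the irreducible subspaces are the non-zero $U_h$ with $f_0$ not exceptional, and the halves of the others. Now apply \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:3}]
By Lemma~\ref{lem:mult}, the three parts of $\Q^\Omega$ corresponding to $g_1,g_2,g_3$ have no common constituent. So they can be treated separately. The first gives (1).

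For $\chi^2\neq1$, the symmetry gives $W_\chi\cong W_{\chi^{-1}}$. By the same lemma these spaces are irreducible, and there are no further isomorphisms among them. So the endomorphisms of the third part are spanned by the maps $z\mapsto\zeta z^{\pm1}$, $\zeta\in\mu_d$. All invariant subspaces of that part therefore split along the fibers of $z^d+z^{-d}$. This gives (2).

If $W_+$ and $W_-$ share no constituent, the subspace generated by $C_++C_-$ contains $C_+$ and $C_-$. If they do share one, the lemma shows that they are isomorphic and absolutely irreducible. That subspace then contains $C_+$ and $C_-$ unless it is the graph of an isomorphism $J$. In the latter case \eqref{eq:orth} reads $g_++J^{\mathsf T}g_-=0$.
\end{proof}

An isomorphism $J$ can exist. For $f=(z^2+z^{-2}-2i)^4$, the polynomials $A(x^2-2)$ and $A(y^2+2)$ differ by the substitution $y=\sqrt i\,x$.

We now show that all degrees in Theorem~\ref{theo:1} occur. For degree $10$ see \cite{PPZ}.

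\begin{exam}
Let $P(x)=x^a(x-1)^{r-a}$, with $0<a<r$, $r\geq3$ and $\gcd(a,r)=1$. For $c\neq0$ define
\[
\varphi(z)=P(x)+P(y),\qquad xy=z^{r-a},\quad(x-1)(y-1)=cz^{-a}.
\]
Since $P(x)P(y)$ is constant, a fiber of $\varphi$ is the product of two fibers of $P$. By the proof of Lemma~\ref{lem:prod}, this is the family (1) up to affine changes; see also \cite{M}. One half of $U(\varphi)$ is spanned by functions of the row and functions of the column. The other consists of the vectors with zero sum on all rows and columns.

The mean of the points in a fiber of $P$ is $x_0=(r-a)/r$. So $(x-x_0)(y-x_0)$ takes its values in the second half. Up to constants it equals
\[
g(z)=az^{r-a}+(r-a)cz^{-a}.
\]
By Theorem~\ref{theo:4}, $g$ solves the moment problem for $\varphi$, although $\varphi$ is indecomposable and $g$ is not a function of $\varphi$.
\end{exam}

\begin{exam}
Let $S_6$ and the complementation $\iota$ act on the twenty $3$-subsets of $\{1,\dots,6\}$. The elements $(12)$, $\iota(12)(34)(56)$ and $(23)(45)$ have indices $6$, $6$ and $8$. Their product has two cycles of length $10$. By Riemann's existence theorem they are the finite branch cycles of a Laurent polynomial. Its group contains $A_6$, so the only proper system consists of the complementary pairs. Thus $U$ has dimension $10$. It contains the standard module of dimension $5$.
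\end{exam}

\begin{exam}
Let $s_1,s_2$ (long) and $s_3,s_4$ (short) be the simple reflections of $F_4$, acting on the $24$ long roots. The elements $s_1s_2s_4$ and $s_3$ have indices $18$ and $6$. Their product is a Coxeter element, with two cycles of length $12$. They generate a transitive group containing all short reflections, so they define a Laurent polynomial.

In the group generated by the short reflections, the stabilizer of a root $\alpha$ has the orbits $\{\alpha\}$ and $\{-\alpha\}$, one orbit of six roots in opposite pairs, and four orbits of length $4$. A block without opposite roots would have $1+4i$ points, and so is trivial. Thus $U$ is the odd part, of dimension $12$. It contains the reflection representation, of dimension $4$.
\end{exam}

\section{Moment Problem}\label{sec:moment}

By \cite[Section 8]{ABM} or \cite[Proposition 3.1]{ABC}, a Laurent polynomial $g$ solves Problem~\ref{pr:2} if and only if its integral vanishes on the cycle $C_\infty$ with coefficient $m$ on $\Omega_0$ and $-n$ on $\Omega_\infty$.

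\begin{proof}[Proof of Theorem~\ref{theo:4}]
The cycle $C_\infty$ is constant on the orbits of $\mu_d$ and has zero sum on every mixed block. All systems of $L$ are mixed, so $C_\infty\in U_{z^d}$. It spans the space of cycles fixed by $\sigma$. Hence it generates $U_{z^d}$ if $L$ is not exceptional, and one of the halves if $L$ is exceptional.

The orthogonal complement of the space it generates is the sum of $V_{z^d}^\perp$, of the $V_h$ with $h$ mixed, and possibly of the other half. By complete reducibility, a solution $g$ is a sum of terms $Eg$ with values in these spaces, each $E$ commuting with $G$. These terms are Laurent polynomials of the stated forms. The converse follows from \eqref{eq:orth}.

Let $f$ be real on the unit circle. Then $n=m$, and we may assume that $f=L$ has depth one. Take the fiber $\Omega$ over a large real number. The map $\kappa(z)=1/\bar z$ acts on $\Omega$, normalizes $G$, inverts $\sigma$ and interchanges its two cycles.

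A mixed system is determined by its number $k$ of blocks. Indeed, two different ones would have a common refinement into the orbits of $\sigma^k$. As the depth is one, this forces $k=m$. Then $f$ has two symmetries, whose composition is a rotation, and this is impossible. So $\kappa$ preserves every system. Every right factor therefore maps the unit circle into a line, and can be chosen real on it. If $f$ were exceptional, we could thus assume it to be tight. We would be in case (1) or (3) of Proposition~\ref{prop:mixed}.

In case (1), $G$ has rank three and even degree, so its two non-trivial subdegrees differ. Hence the primitive group $\langle G,\kappa\rangle$ is not doubly transitive. But it contains the regular dihedral group $\langle\sigma,\kappa\rangle$. This contradicts Wielandt's theorem that every primitive group with a regular dihedral subgroup is doubly transitive \cite[Theorem 25.6]{W}.

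In case (3), take $x_0\in\Omega_0$ and $y_0\in\Omega_\infty$ in one block, and put $x_i=\sigma^ix_0$ and $y_i=\sigma^iy_0$. The flags $(i,1)$ and $(i,2)$ pair $x_i$ with $y_i$ and with $y_{i+k}$, in some order. For some $c$, the map $\kappa$ interchanges $x_i$ and $y_{c-i}$. So it sends $(i,\epsilon)$ to $(c-i,\epsilon)$. It normalizes $K$, so it commutes with the involution of Lemma~\ref{lem:klein}. This gives $c-i-j=c-i+j$, that is, $2j=0$, contrary to that lemma.
\end{proof}

\section{Concluding remarks and open problems}

After M\"obius transformations, Theorems~\ref{theo:2} and~\ref{theo:3} apply to every rational function having a fiber of two points. We have not solved the tangential center problem for arbitrary rational functions, and Theorem~\ref{theo:1} does not extend to them. Let $p\equiv3\pmod4$ be prime, and take the Latt\`es map induced by multiplication by $p$ on $(\C/\Z[i])/\mu_4$. It is indecomposable, with group $\F_{p^2}\rtimes\mu_4$, and its space of cycles has $(p+1)/2$ irreducible rational summands.

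Two finer questions remain in the Laurent case. We have bounded the factors (2) and (3) of Theorem~\ref{theo:1} by their pole orders, but have not listed their coefficients. Nor have we listed the polynomials $A$ for which the isomorphism $J$ of Theorem~\ref{theo:3} exists.

Finally, the fiber of a real trigonometric polynomial carries a regular dihedral group. This suggests that the real case of Theorem~\ref{theo:4} may have a proof that avoids the classification of finite simple groups.

\end{document}
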